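\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Choi}{\mathsf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\title[CFTP and the lifetime of passive quantum memories]{Coupling from the past for noisy local Hamiltonians, and the lifetime of passive quantum memories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A qubit is encoded in $n$ spins of $\Z^d$, which are depolarized at rate $\gamma$ and driven by a finite-range, possibly time-dependent Hamiltonian of strength $J$. We prove that, with perfect encoding and decoding, its optimal lifetime is of order $\gamma^{-1}\log(2+\min(n,J/\gamma))$. The logarithmic growth in $n$ that is possible with unrestricted Hamiltonians is therefore impossible with local ones, in every dimension. The proof rests on an analogue of B\'erard's passage from mixing to coalescence: after a time independent of $n$, the evolution is exactly an average of channels that erase everything outside the clusters of a subcritical percolation. The upper bound survives small non-unital perturbations.
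\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and the main result}\label{ss:def}

Passive quantum memories are arrays of spins meant to hold a quantum state under the action of a Hamiltonian alone, with no measurements and no supply of fresh spins. Fix integers $d,R\geq 1$, and put one qubit at each site of a finite set $\Lambda\subset\Z^d$. Distances are measured in the supremum norm, and $N(v)=\{u\in\Lambda;\ |u-v|\leq R\}$. For $X\subset\Lambda$, let $E_X$ be the channel that replaces the qubits of $X$ by maximally mixed ones, and let $Q_X=\id-E_X$. The state of the memory follows the equation
\begin{equation}\label{e:dyn}
\frac{d\rho}{dt}=-i\sum_{v\in\Lambda}[h_v(t),\rho]-\gamma\sum_{v\in\Lambda}Q_v\rho .
\end{equation}
Here $\gamma>0$ is the depolarizing rate, and $h_v(t)$ is a Hermitian operator on $N(v)$, piecewise continuous in $t$, with $\|h_v(t)\|\leq J$. No translation invariance is assumed. We write $K$ for the channel obtained by running \eqref{e:dyn} for a time $T$.

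A $D$-dimensional system is written into the memory by an arbitrary channel $\mathsf{Enc}$, and read out by an arbitrary channel $\mathsf{Dec}$. Both are noiseless and need not be local. The quality of storage is the {\it entanglement fidelity}
$$\mathcal F=\langle\phi|\,(\mathsf{Dec}\circ K\circ\mathsf{Enc}\otimes\id)(|\phi\rangle\langle\phi|)\,|\phi\rangle,$$
where $\phi$ is a maximally entangled unit vector in $\mathbb C^D\otimes\mathbb C^D$. The value $1/D$ can be reached with no quantum memory at all, by measuring the input and recording the outcome. The {\it lifetime} $\tau_n$ is the supremum of the times $T$ for which $\mathcal F\geq 3/4$ can be achieved with $D=2$ and $|\Lambda|\leq n$.

Pastawski, Kay, Schuch and Cirac \cite{PKSC} showed that, if no restriction is put on the Hamiltonian, the optimal lifetime is of order $\gamma^{-1}\log n$. Their construction couples spins at arbitrarily large distances. This leaves the question of whether a local Hamiltonian can give a lifetime that grows with $n$. Our main result says that it cannot, and finds the right order.

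\begin{theo}\label{t:life}
There are constants $C,c>0$, depending only on $d$ and $R$, such that the following holds with $T_*=C\gamma^{-1}\log(2+J/\gamma)$.
\begin{itemize}
\item[(i)] If $T\geq T_*$, then $\mathcal F\leq 1/D+2e^{-c\gamma T}$, for every $\Lambda$, every Hamiltonian as above, every $D$, and every $\mathsf{Enc}$ and $\mathsf{Dec}$.
\item[(ii)] For every $n\geq 1$,
$$c\,\log\big(2+\min(n,J/\gamma)\big)\leq\gamma\,\tau_n\leq C\log\big(2+\min(n,J/\gamma)\big).$$
\end{itemize}
\end{theo}

The upper bound comes from an exact description of $K$. Given an integer $\ell$, cut $\Lambda$ into {\it blocks} $B_x=\Lambda\cap(\ell x+[0,\ell)^d)$, indexed by the set $\L$ of those $x\in\Z^d$ for which $B_x\neq\emptyset$. Two blocks are adjacent when their indices are at distance $1$. For $A\subset\L$, put $[A]=\bigcup_{x\in A}B_x$.

\begin{theo}\label{t:CFTP}
For every $T\geq T_*$, there is an integer $\ell\leq C(1+J/\gamma)\gamma T$ with the following property. For every $\delta\in[e^{-c\gamma T},1]$, there are channels $(\Psi_A)_{A\subset\L}$ such that:
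\begin{itemize}
\item[(i)] $K=\E[\Psi_A]$, where $A$ contains each block independently with probability $\delta$;
\item[(ii)] $\Psi_A=E_{\Lambda\setminus[A]}\otimes\bigotimes_\Gamma\psi_\Gamma$, where $\Gamma$ runs over the connected components of $A$, and $\psi_\Gamma$ is a channel on $[\Gamma]$ that depends on the Hamiltonian only through the terms $h_v$ with $N(v)\subset[\Gamma]$.
\end{itemize}
\end{theo}

Property (i) is an identity between channels, so it applies to entangled inputs and involves no error that grows with $\Lambda$. Property (ii) says that all blocks outside $A$ are erased, and that distinct clusters of $A$ do not interact. Together they turn weak noise into strong noise.

Percolation pictures of this kind are known when the noise is strong to begin with, both for circuits \cite{Aha} and in continuous time \cite{TC}. For weak noise, the logarithmic bound goes back to \cite{ABIN} in the circuit model. With unrestricted unitary control, even the quantum capacity stays positive at every fixed time \cite{MRW}.

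The closest works concern local circuits with depolarizing noise of strength $p$. Nelson, Rajakumar and Gullans \cite{NRG} proved that each block is nearly maximally mixed and decoupled after depth $O(p^{-1}\log p^{-1})$, and proposed a percolation mechanism at that depth. Nelson, Rajakumar, Yin, Zhang and Gullans \cite{NRYZG} then obtained a polynomial-time sampler for the output distribution, by combining a polymer expansion with hypercontractivity. We borrow this combination from them. Those papers address sampling from circuits, whose light cones are strict. To our knowledge, neither Theorem \ref{t:CFTP} nor a bound on $\tau_n$ independent of $n$ was known.

\subsection{Consequences}

Independent copies of a memory, placed far apart, form a larger memory. Hence Theorem \ref{t:life}(i) implies that $K$ has zero quantum capacity as soon as $2e^{-c\gamma T}<1/2$ and $T\geq T_*$. Classical information behaves differently: with no Hamiltonian, a repetition code keeps one bit for a time of order $\gamma^{-1}\log n$.

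Theorem \ref{t:CFTP} also yields a coupling from the past (CFTP) flow, in the sense of \cite{ProWil,Ber}, with channels in place of maps. Let the Hamiltonian be given for all $t\leq0$, fix $T\geq T_*$, and put $\delta=e^{-c\gamma T}$. Let $\Phi_1,\Phi_2,\ldots$ be independent, where $\Phi_j$ is the random channel $\Psi_A$ attached to the interval $[-jT,-(j-1)T]$. The mean of $\Phi_1\cdots\Phi_j$ is the evolution over $[-jT,0]$. The {\it coalescence time} $\sigma_x$ is the least $j$ for which the marginal of $\Phi_1\cdots\Phi_j(\rho)$ on $B_x$ does not depend on $\rho$.

\begin{coroll}\label{c:flow}
If $9^d\delta\leq1/4$, then $\P(\sigma_x>j)\leq(2\cdot9^d\delta)^j$ for all $x$ and $j$.
\end{coroll}

Finally, the noise need not be exactly depolarizing. Add to \eqref{e:dyn} a term $\sum_v\mathcal V_v(t)\rho$, where $\mathcal V_v(t)$ is any Lindblad generator acting on $N(v)$, with $\|\mathcal V_v(t)\|_\cb\leq\eta$ (the norm is defined in Section \ref{s:channels}). This covers rare resets, and relaxation towards a slightly polarized state.

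\begin{coroll}\label{c:perturb}
After a change of $C$ and $c$, Theorem \ref{t:CFTP} and Theorem \ref{t:life}(i) hold for the perturbed dynamics whenever $T\geq T_*$ and $\eta\leq\gamma e^{-\gamma T}$. In particular, $\tau_n\leq T_*$ for all $n$ if $\eta\leq\gamma(2+J/\gamma)^{-C}$.
\end{coroll}

\subsection{Discussion}

Knowing that each block has nearly forgotten the input does not bound the lifetime. The errors add up over the blocks, and a code is designed to survive local damage. What we need is that most blocks forget {\it exactly}, and independently of each other.

B\'erard \cite{Ber} made this step for one-dimensional probabilistic cellular automata, and Theorem \ref{t:CFTP} is a quantum analogue of his result. He extracts a component common to the laws issued from all initial conditions (his Lemma 1). The price is the number of configurations of a cell, which the mixing rate cannot pay directly for the cells he needs. So he spends a first stretch of time reducing the effective number of configurations, and a second one producing coalescence (his Lemmas 6 and 7). The cells that fail then form a subcritical process. Here, a common component means domination in the completely positive order, and the price is the dimension of a block. The reduction is made by hypercontractivity, at both ends of the time interval, instead of by nested trapezoids. This is why every $d$ is allowed.

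Three other ingredients have known relatives. Lemma \ref{l:share} is the no-cloning argument for the erasure channel \cite{BDS}. Lemma \ref{l:positive} is an operator version of the usual induction for polymer partition functions (see \cite{ScoSok}), close in spirit to the separability proof of \cite{BLMT}. Lemma \ref{l:LR} is a Lieb--Robinson bound that multiplies over distant regions, of the kind introduced in \cite{MYLZ}.

Some smallness of $\eta$ is to be expected in Corollary \ref{c:perturb}, since weak non-unital noise permits fault tolerance in the circuit model \cite{BGH}, even with local gates \cite{ShtSha}. Our upper bounds include static Hamiltonians. The lower bound in Theorem \ref{t:life}(ii) uses a time-dependent one, and we do not know whether a static one can match it. We treat qubits only, because of the hypercontractive inequality we quote.

\subsection{Organization of the paper}

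Apart from standard facts, the only result we quote is inequality \eqref{e:King}. Section \ref{s:channels} collects norms and two lemmas on channels. Section \ref{s:blocks} expands the dynamics over sets of blocks, and reduces Theorem \ref{t:CFTP} to a bound on the terms of the expansion. Section \ref{s:proof} proves that bound, and then the theorems and their corollaries.

\section{Channels}\label{s:channels}

From now on we rescale time so that $\gamma=1$. An {\it evolution} is the solution operator of \eqref{e:dyn} over some time interval, with an arbitrary Hamiltonian. It is {\it admissible} when the Hamiltonian is as in Subsection \ref{ss:def}.

We write $\|\cdot\|_p$ for the Schatten norms defined with the normalized trace, which increase with $p$. For a linear map $\Phi$, let $\|\Phi\|_\cb$ be the supremum of $\|\Phi\otimes\id\|_{p\to p}$ over all $p\in[1,\infty]$ and all finite ancillas. Unital channels have norm $1$, so $\|Q_X\|_\cb\leq2$.

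Let $\Phi^*$ be the Hilbert--Schmidt adjoint. If $\Phi(O)=\sum_iA_iOB_i$, let $\Phi^\top(O)=\sum_iA_i^{\mathsf T}OB_i^{\mathsf T}$. By duality, and because Schatten norms are invariant under transposition, $\|\Phi^*\|_\cb=\|\Phi^\top\|_\cb=\|\Phi\|_\cb$. Both operations reverse products and fix $E_X$. They send evolutions to evolutions: time is reversed, and $h_v$ becomes $-h_v$ or $h_v^{\mathsf T}$.

For a map on $n$ qubits, we normalize the Choi matrix as
$$\Choi(\Phi)=4^n(\Phi\otimes\id)(|\phi\rangle\langle\phi|),\qquad \|\Phi\|_\Ch=\|\Choi(\Phi)\|_\infty,$$
where $\phi=2^{-n/2}\sum_i|i\rangle|i\rangle$. Thus $\Choi(E_\Lambda)$ is the identity matrix, $\Choi$ respects tensor products, and $\Phi$ is completely positive if and only if $\Choi(\Phi)\geq0$. Since $(A\otimes I)\phi=(I\otimes A^{\mathsf T})\phi$, we have
\begin{equation}\label{e:fold}
\Choi(\Phi_3\Phi_2\Phi_1)=(\Phi_3\otimes\Phi_1^\top)\,\Choi(\Phi_2),
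\end{equation}
and therefore
\begin{equation}\label{e:ideal}
\|\Phi_3\Phi_2\Phi_1\|_\Ch\leq\|\Phi_3\|_\cb\,\|\Phi_2\|_\Ch\,\|\Phi_1\|_\cb .
\end{equation}

King \cite[Corollary 2]{King} proved that, on any number of qubits,
\begin{equation}\label{e:King}
\big\|e^{-t\sum_vQ_v}\big\|_{p\to q}\leq1\qquad\text{if } 1<p\leq q\text{ and } q-1\leq e^{2t}(p-1).
\end{equation}

\begin{lemma}\label{l:smooth}
Let $K_1,K_2$ be evolutions of duration $\theta$ on $n$ qubits, and let $M=2^{4ne^{-\theta}}$. Then $\|K_2\Phi K_1\|_\Ch\leq M\|\Choi(\Phi)\|_1$ for every $\Phi$. In particular, $\|K\|_\Ch\leq M$ for every evolution $K$ of duration at least $2\theta$.
\end{lemma}

\begin{proof}
The map $G=K_2\otimes K_1^\top$ is an evolution of duration $\theta$ on $2n$ qubits. By Trotter's formula, it is a limit of products of unitary conjugations and depolarizing layers, where the layers have total duration $\theta$. Conjugations preserve every $\|\cdot\|_p$. Applying \eqref{e:King} to each layer, we get $\|G\|_{p\to q}\leq1$ for $p=1+e^{-\theta}$ and $q=1+e^{\theta}$. Here $1-1/p=1/q\leq e^{-\theta}$. On $2n$ qubits, $\|O\|_p\leq2^{2n/q}\|O\|_1$ and $\|O\|_\infty\leq2^{2n/q}\|O\|_q$. Hence $\|G\|_{1\to\infty}\leq M$, and \eqref{e:fold} gives the first claim. For the second, take for $\Phi$ the middle part of $K$, which satisfies $\|\Choi(\Phi)\|_1=1$.
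\end{proof}

\begin{lemma}\label{l:share}
If properties (i) and (ii) of Theorem \ref{t:CFTP} hold with $\delta=1/r$ for an integer $r$, then $\mathcal F\leq1/D+1/r$.
\end{lemma}

\begin{proof}
Encode one half of $\phi$. Give each block an independent uniform colour in $\{1,\ldots,r\}$, and let $A_j$ be the set of blocks of colour $j$. Receiver $j$ takes the qubits of $[A_j]$, completes them to a copy of $\Lambda$ with maximally mixed qubits, and applies $\Psi_{A_j}$ and then $\mathsf{Dec}$. On average over the colours, each receiver sees the channel $\mathsf{Dec}\circ K\circ\mathsf{Enc}$.

Let $P_j$ project the output of receiver $j$ and the reference system onto $\phi$. Then $r\mathcal F\leq\|\sum_jP_j\|$. This is the norm of the block matrix $(P_iP_j)_{i,j}$. For $i\neq j$ we have $P_iP_jP_i=D^{-2}P_i$, so $\|P_iP_j\|=1/D$. Hence $r\mathcal F\leq1+(r-1)/D$.
\end{proof}

\section{Blocks}\label{s:blocks}

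We assume $\ell\geq2R$, so that the blocks meeting a given $N(v)$ are pairwise adjacent. For $S\subset\L$, let $S^+$ be the set of blocks at distance at most $1$ from $S$. We write $x^+$ for $\{x\}^+$. With $b=3^d$, we have $|S^+|\leq b|S|$. By walking around a spanning tree, one sees that at most $b^{2m}$ connected sets of $m$ blocks contain a given block.

A set of blocks is {\it $j$-separated} when its elements are at mutual distance at least $j$. Every $S$ has a $j$-separated subset of size at least $|S|/j^d$, namely its largest residue class modulo $j$.

\subsection{Dynamics within a set of blocks}

Given an admissible evolution $K$ and $U\subset\L$, let $K_U$ be the evolution in which only the terms $h_v$ with $N(v)\subset[U]$ are kept. The noise still acts at every site. Define
\begin{gather*}
\nabla_UK=\sum_{U_0\subset U}(-1)^{|U\setminus U_0|}K_{U_0},\qquad G_A=E_{\Lambda\setminus[A]}K_A,\\
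W_\Gamma=\sum_{A\subset\Gamma}(-1)^{|\Gamma\setminus A|}G_A .
\end{gather*}
By M\"obius inversion, $G_A=\sum_{\Gamma\subset A}W_\Gamma$, and in particular $K=\sum_{\Gamma\subset\L}W_\Gamma$. We have $W_\emptyset=E_\Lambda$. For $\Gamma\neq\emptyset$, every output of $W_\Gamma$ has trace zero.

The channel $G_A$ is the tensor product of $E_{\Lambda\setminus[A]}$ and of one channel for each connected component of $A$. It follows that the Hermitian matrix $\Choi(W_\Gamma)$ acts only on the two copies of $[\Gamma]$, and that
\begin{equation}\label{e:factor}
\Choi(W_{\Gamma\cup\Gamma'})=\Choi(W_\Gamma)\,\Choi(W_{\Gamma'})\qquad\text{if }\Gamma'\cap\Gamma^+=\emptyset .
\end{equation}

\subsection{Coupling within a set of blocks}

For $0<\delta\leq1$, set
$$\Psi_A=\sum_{\Gamma\subset A}\delta^{-|\Gamma|}W_\Gamma .$$
Since $\P(\Gamma\subset A)=\delta^{|\Gamma|}$, we have $\E[\Psi_A]=K$. The map $\Psi_A$ preserves the trace, and by \eqref{e:factor} it has the product form required in Theorem \ref{t:CFTP}(ii). Only complete positivity is in doubt.

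\begin{lemma}\label{l:positive}
Assume that $\|W_\Gamma\|_\Ch\leq\big(\delta/(3b^22^b)\big)^{|\Gamma|}$ for every nonempty connected $\Gamma$. Then every $\Psi_A$ is completely positive.
\end{lemma}

\begin{proof}
Put $Z_A=\Choi(\Psi_A)$ and $w_\Gamma=\delta^{-|\Gamma|}\Choi(W_\Gamma)$, so that $Z_\emptyset=I$. We show by induction on $|A|$ that $Z_A\geq\frac12Z_{A\setminus\{x\}}\geq0$ for all $x\in A$. Sorting the subsets of $A$ according to their component containing $x$, we get from \eqref{e:factor}
$$Z_A=Z_{A\setminus\{x\}}+\sum_\Gamma w_\Gamma\,Z_{A\setminus\Gamma^+},$$
where the sum is over connected $\Gamma$ with $x\in\Gamma\subset A$. The set $A\setminus\Gamma^+$ is obtained from $A\setminus\{x\}$ by removing at most $b|\Gamma|$ blocks. So the induction hypothesis gives $0\leq Z_{A\setminus\Gamma^+}\leq2^{b|\Gamma|}Z_{A\setminus\{x\}}$. As $w_\Gamma$ and $Z_{A\setminus\Gamma^+}$ act on different qubits,
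$$w_\Gamma\,Z_{A\setminus\Gamma^+}\geq-\|w_\Gamma\|_\infty Z_{A\setminus\Gamma^+}\geq-(3b^2)^{-|\Gamma|}Z_{A\setminus\{x\}} .$$
Finally, $\sum_\Gamma(3b^2)^{-|\Gamma|}\leq\sum_{m\geq1}3^{-m}=1/2$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

Given $T$, we fix
\begin{gather*}
\theta=T/5,\qquad\epsilon=e^{-\theta},\qquad\kappa=(2R+1)^d,\qquad\nu=4J\kappa^2,\\
k=\lceil(e^2\nu+1)T\rceil,\qquad\ell=2Rk .
\end{gather*}
Thus $\ell$ is at most a constant times $(1+J)T$ when $T\geq1$. If $C$ is large enough, the assumption $T\geq C\log(2+J)$ therefore implies
\begin{equation}\label{e:param}
4(3\ell)^d\leq e^\theta,
\end{equation}
which we assume from now on.

We begin by showing that influences across distance $\ell$ are small, and that their bounds multiply over distant regions.

\begin{lemma}\label{l:LR}
Let $K$ be an admissible evolution of duration at most $T$.
\begin{itemize}
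\item[(a)] Let $X_1,\ldots,X_r$ be sets of at most $(3\ell)^d$ sites each. Let $\tilde X_1,\ldots,\tilde X_r$ be pairwise disjoint sets such that $\tilde X_i$ contains all sites within distance $\ell$ of $X_i$. Then
$$\Big\|\prod_iQ_{X_i}\;K\;\prod_iE_{\tilde X_i}\Big\|_\cb\leq(\epsilon/2)^r .$$
\item[(b)] If $V\subset U\subset\L$ and $V$ is $3$-separated, then $\|E_{[V^+]}\nabla_UK\|_\cb\leq2^{|U|}\epsilon^{|V|}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (b), write $V=\{x_1,\ldots,x_r\}$, and take $X_i=B_{x_i}$ and $\tilde X_i=[x_i^+]$. Passing to the adjoint, it is enough to bound $(\nabla_UK)E_{[V^+]}$. We treat both claims together.

Fix $p$, an ancilla, and an operator $O_0$ with $\|O_0\|_p\leq1$ and $E_{\tilde X_i}O_0=O_0$ for all $i$. Let $O(t)$ be the function $U\mapsto K_U(t)O_0$, where $K_U(t)$ is $K_U$ stopped at time $t$. We give functions of $U$ the norm $\|\cdot\|=\max_U\|\cdot\|_p$. Then
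$$\frac{dO}{dt}=\mathcal LO,\qquad\mathcal L=\sum_v\mathcal H_v-\sum_uQ_u,\qquad\mathcal H_v=-i\,\mathbf 1_{N(v)\subset[U]}\,[h_v(t),\cdot\,],$$
and the propagators of $\mathcal L$ are contractions. For a block $x$, let $\hat E_x$ replace the argument $U$ by $U\setminus\{x\}$, and let $\hat Q_x=\id-\hat E_x$. All the maps $E_u$ and $\hat E_x$ are contractions and commute with each other. Telescoping gives
\begin{equation}\label{e:tele}
\|Q_XO\|\leq\sum_{u\in X}\|Q_uO\| .
\end{equation}

Let $Q$ be either $Q_u$ or $\hat Q_x$. It commutes with $\mathcal H_v$, unless $N(v)$ contains $u$ in the first case, or meets $B_x$ in the second. Since $\mathcal H_vE_{N(v)}=0$ and $E_{N(v)}$ commutes with $Q$, we have $[Q,\mathcal H_v]=[Q,\mathcal H_v]Q_{N(v)}$. The commutator has norm at most $4J$. By \eqref{e:tele}, for any function $O$,
\begin{equation}\label{e:comm}
\|[Q,\mathcal H_v]O\|\leq4J\kappa\max_{u'\in N(v)}\|Q_{u'}O\| .
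\end{equation}

For each $i$, we define operators of {\it level} $0,\ldots,k$. For $j<k$, those of level $j$ are the $Q_u$ with $u$ within distance $2Rj$ of $X_i$. In case (b), we add $\ell^{-d}\hat Q_{x_i}$ to level $0$. The only operator of level $k$ is $2\,\id$. A site lies in at most $\kappa$ sets $N(v)$, and a block meets at most $\kappa\ell^d$ of them. So \eqref{e:comm} shows that, for $D$ of level $j<k$,
$$\|[D,\mathcal L]O\|\leq\nu\max\{\|D'O\|;\ D'\text{ of level }j+1\}.$$
Moreover, if $\mathcal H_v$ does not commute with $D$, then $N(v)\subset\tilde X_i$. Hence, if $D_i$ is attached to $X_i$ for each $i$, then each $\mathcal H_v$ fails to commute with at most one $D_i$, and
$$\Big[\prod_iD_i,\mathcal L\Big]=\sum_i[D_i,\mathcal L]\prod_{i'\neq i}D_{i'} .$$

For $\mathbf j\in\{0,\ldots,k\}^r$, let $f(t,\mathbf j)$ be the maximum of $\|\prod_iD_i\,O(t)\|$ over all choices of $D_i$ of level $j_i$. We have $f(t,(k,\ldots,k))\leq2^r$. For every other $\mathbf j$, some $D_i$ annihilates $O(0)$, and Duhamel's formula gives
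$$f(t,\mathbf j)\leq\nu\sum_{i:\,j_i<k}\int_0^tf(s,\mathbf j+\mathbf e_i)\,ds .$$
By downward induction on $\sum_ij_i$, it follows that
$$f(t,\mathbf j)\leq2^r\prod_i\frac{(\nu t)^{k-j_i}}{(k-j_i)!}.$$
Since $k\geq e^2\nu T$, we get $f(t,\mathbf 0)\leq(2e^{-k})^r$. Since $k\geq5\theta$, inequality \eqref{e:param} gives $2(3\ell)^de^{-k}\leq\epsilon/2$.

Claim (a) follows by applying \eqref{e:tele} to each $X_i$ and evaluating at $U=\L$. For (b), note that $(\nabla_UK)O_0$ is the value at $U$ of $\prod_{x\in U}\hat Q_x\,O(t)$ at the final time. Each factor with $x\notin V$ has norm at most $2$.
\end{proof}

The next lemma shows that several blocks are unlikely to remember the input simultaneously, in the strong sense of the norm $\|\cdot\|_\Ch$. For $V\subset\L$, write
$$\bQ_V=\prod_{x\in V}Q_{B_x},\qquad\bQ^+_V=\prod_{x\in V}Q_{[x^+]} .$$

\begin{lemma}\label{l:mix}
Let $K$ be an admissible evolution of duration $T$ on $n$ qubits, and let $M=2^{4n\epsilon}$. If $V$ is nonempty and $5$-separated, then
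$$\|\bQ_VK\|_\Ch\leq8^{|V|}M^2\epsilon^{|V|/4}.$$
\end{lemma}

\begin{proof}
Write $K=K_4K_3K_2K_1$, where $K_1,K_3,K_4$ have duration $\theta$ and $K_2$ has duration $2\theta$. We first prove that, for $V'\subset V$ with $|V'|=r\geq1$,
\begin{equation}\label{e:L2}
\|\bQ^+_{V'}K_3\|_{2\to2}\leq\sqrt2\,\epsilon^{r/2}.
\end{equation}
Take $O_0=\bQ^+_{V'}O_0$ with $\|O_0\|_2=1$, and let $O(t)$, $0\leq t\leq\theta$, be its trajectory under the admissible evolution $K_3^*$. The sets $[x^{++}]$, $x\in V$, are pairwise disjoint. The adjoint of Lemma \ref{l:LR}(a), with $X_i=[x_i^+]$ and $\tilde X_i=[x_i^{++}]$, gives
$$\|E_{[V_0^{++}]}O(t)\|_2\leq(\epsilon/2)^{|V_0|}\qquad\text{for all }V_0\subset V'.$$
Let $P$ be the orthogonal projection onto the span of the Pauli strings of weight less than $r/2$. Each such string is trivial on $[V_0^{++}]$ for some $V_0\subset V'$ with $|V_0|>r/2$. Hence $\|PO(t)\|_2^2\leq2^r(\epsilon/2)^r=\epsilon^r$.

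The Hamiltonian part of the generator is skew-adjoint, and $\sum_uQ_u$ multiplies a Pauli string by its weight. Therefore
$$\frac{d}{dt}\|O\|_2^2=-2\Big\langle O,\sum_uQ_uO\Big\rangle\leq-r\big(\|O\|_2^2-\epsilon^r\big).$$
This gives $\|O(\theta)\|_2^2\leq e^{-r\theta}+\epsilon^r=2\epsilon^r$, which proves \eqref{e:L2}.

Now insert the identity $\id=\sum_{V'\subset V}E_{[(V\setminus V')^+]}\bQ^+_{V'}$ between $K_4$ and $K_3$. This writes $\bQ_VK$ as a sum of $2^{|V|}$ terms
$$\Xi_{V'}=\bQ_V\,K_4\,E_{[(V\setminus V')^+]}\,\bQ^+_{V'}\,K_3K_2K_1 .$$
If $|V'|\leq|V|/2$, we apply Lemma \ref{l:LR}(a) to $K_4$ and the blocks of $V\setminus V'$. With \eqref{e:ideal} and Lemma \ref{l:smooth}, this gives
$$\|\Xi_{V'}\|_\Ch\leq4^{|V'|}\epsilon^{|V\setminus V'|}\|K_3K_2K_1\|_\Ch\leq2^{|V|}M\epsilon^{|V|/2}.$$
If $|V'|>|V|/2$, we apply Lemma \ref{l:smooth} with outer factors $K_4$ and $K_1$. The norm $\|\cdot\|_{2\to2}$ is unchanged by adding an ancilla, and $\|\Choi(K_2)\|_2\leq M$. So \eqref{e:L2} gives
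$$\|\Xi_{V'}\|_\Ch\leq2^{|V|}M\,\|\Choi(\bQ^+_{V'}K_3K_2)\|_2\leq2^{|V|}M^2\sqrt2\,\epsilon^{|V|/4}.$$
Summing over $V'$ completes the proof.
\end{proof}

We can now bound the terms of the expansion. Let $\alpha=1/(b^2+b+1)$ and $\beta=\alpha/(4\cdot5^d)$.

\begin{lemma}\label{l:polymer}
For every nonempty $\Gamma\subset\L$, we have $\|W_\Gamma\|_\Ch\leq(7\cdot2^8\epsilon^\beta)^{|\Gamma|}$.
\end{lemma}

\begin{proof}
Let $m=|\Gamma|$. Outside $[\Gamma]$, the map $W_\Gamma$ erases every qubit, and this does not affect $\|\cdot\|_\Ch$. So we may assume that $\Lambda=[\Gamma]$, after discarding the other terms $h_v$. Then $n\leq m\ell^d$, and \eqref{e:param} gives $M=2^{4n\epsilon}\leq2^m$.

Write $K=K''K'$, where each half has duration $T/2\geq2\theta$, and put $\Pi_S=E_{\Lambda\setminus[S]}\bQ_S$. We have $E_{\Lambda\setminus[A]}=\sum_{S\subset A}\Pi_S$ and $K'_A=\sum_{U\subset A}\nabla_UK'$, and similarly for $K''$. By uniqueness in M\"obius inversion,
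\begin{equation}\label{e:triple}
W_\Gamma=\sum_{S\cup U''\cup U'=\Gamma}\Pi_S\,(\nabla_{U''}K'')\,(\nabla_{U'}K').
\end{equation}
There are $7^m$ terms. Let $\Xi$ be one of them. At least one of the sets
\begin{equation}\label{e:three}
S,\qquad U''\setminus S^+,\qquad\Gamma\setminus(S\cup U'')^+
\end{equation}
has $\alpha m$ elements or more. Indeed, if the first two are smaller, then $|S\cup U''|<(b+1)\alpha m$, so the third has more than $m-b(b+1)\alpha m=\alpha m$ elements.

Suppose that the first set is large. Choose a $5$-separated $V\subset S$ with $|V|\geq\alpha m/5^d$. Expanding the two differences, we write $\Xi$ as a signed sum of at most $4^m$ maps $\Pi_S\tilde K$, where $\tilde K$ is an admissible evolution of duration $T$. We have $\Pi_S=E_{\Lambda\setminus[S]}\bQ_{S\setminus V}\bQ_V$. So \eqref{e:ideal} and Lemma \ref{l:mix} give
$$\|\Xi\|_\Ch\leq4^m\cdot2^m\cdot8^mM^2\epsilon^{|V|/4}\leq2^{8m}\epsilon^{\beta m}.$$

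Suppose that the second set is large. Choose in it a $3$-separated $V$ with $|V|\geq\alpha m/3^d$. As $V^+$ is disjoint from $S$, we have $\Pi_S=\Pi_SE_{[V^+]}$. By \eqref{e:ideal} and Lemmas \ref{l:smooth} and \ref{l:LR}(b),
$$\|\Xi\|_\Ch\leq\|\Pi_S\|_\cb\,\|E_{[V^+]}\nabla_{U''}K''\|_\cb\,\|\nabla_{U'}K'\|_\Ch\leq2^m\cdot2^m\epsilon^{|V|}\cdot2^mM .$$

Suppose that the third set is large, and choose $V$ in it in the same way. Then $V\subset U'$, and $V^+$ is disjoint from $S\cup U''$. So $\Pi_S\nabla_{U''}K''$ erases the qubits of $[V^+]$ without coupling them to the others, and it is unchanged by right multiplication by $E_{[V^+]}$. Hence
$$\|\Xi\|_\Ch\leq\|\Pi_S\|_\cb\,\|\nabla_{U''}K''\|_\Ch\,\|E_{[V^+]}\nabla_{U'}K'\|_\cb\leq2^m\cdot2^mM\cdot2^m\epsilon^{|V|}.$$
In the last two cases the bound is at most $2^{4m}\epsilon^{\beta m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CFTP}]
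Take $c=\beta/10$, so that $\delta\geq\epsilon^{\beta/2}$. If $C$ is large enough, then \eqref{e:param} holds and $7\cdot2^8\epsilon^{\beta/2}\leq1/(3b^22^b)$. Lemma \ref{l:polymer} then supplies the hypothesis of Lemma \ref{l:positive}. So the maps $\Psi_A$ of Section \ref{s:blocks} are channels, and we have already checked that they satisfy (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:life}]
For (i), apply Theorem \ref{t:CFTP} with $\delta=1/r$, where $r=\lfloor e^{cT}\rfloor$. Then use Lemma \ref{l:share} and the inequality $1/r\leq2e^{-cT}$.

We turn to the upper bound in (ii). Enlarge $C$ so that $2e^{-cT_*}<1/4$. Then (i) gives $\tau_n\leq T_*$. If $T\geq2\log(4n)$, Lemma \ref{l:smooth}, with $T/2$ in place of $\theta$, shows that $2E_\Lambda-K$ is completely positive. Since $E_\Lambda$ has fidelity $1/4$ for $D=2$, we get $\mathcal F\leq1/2$. Hence also $\tau_n\leq2\log(4n)$, which is the bound of \cite{PKSC}.

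For the lower bound, a single idle qubit gives $\tau_n\geq\log(3/2)$. This is enough when $\min(n,J)$ is bounded. Otherwise we decode a concatenated code one level at a time, as in \cite{PKSC}. The five-qubit code \cite{LMPZ} has a decoding unitary with the following property. After any Pauli error, it leaves the logical qubit on one site, up to a Pauli error, and leaves the other four sites in a state that depends only on the error. The logical error is trivial if at most one site was hit.

Encode the qubit in $s$ levels of this code, on a segment of $m=5^s$ sites. Repeat the following $s$ times: wait for a time $1/40$, then decode the lowest level and ignore the syndrome qubits from then on. Suppose first that decoding is noiseless. After each round, the remaining qubits carry independent Pauli errors, each with some probability $q_j$. We have $q_0=0$ and $q_{j+1}\leq10(q_j+1/40)^2$, so $q_j\leq1/40$ for all $j$. Thus $\mathcal F\geq39/40$.

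In total there are fewer than $m$ five-qubit unitaries. Including the swaps that bring the qubits together, each takes $O(m)$ nearest-neighbour gates, and each gate takes time at most $\pi/J$. The noise consists of erasures at rate $1$ per site. So the probability that it acts at all during the gates is at most $C_1m^3/J$, for an absolute constant $C_1$. Take the largest $s$ with $5^s\leq\min\big(n,(J/(5C_1))^{1/3}\big)$. Then $\mathcal F\geq\frac{39}{40}\cdot\frac45>\frac34$ at a time $T\geq s/40$. This proves the lower bound after decreasing $c$, which only weakens the other statements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:flow}]
Let $A_j$ be the random set used by $\Phi_j$. Put $S_0=\{x\}$, and let $S_j$ be the union of the components of $A_j$ that meet $S_{j-1}$. By Theorem \ref{t:CFTP}(ii), the marginal of $\Phi_j(\rho)$ on $[S_{j-1}]$ depends only on the marginal of $\rho$ on $[S_j]$. So $S_j=\emptyset$ implies $\sigma_x\leq j$. The component of a given block has mean size at most $\sum_{m\geq1}m(b^2\delta)^m\leq2b^2\delta$, and $A_j$ is independent of $S_{j-1}$. Hence $\P(\sigma_x>j)\leq\E|S_j|\leq(2b^2\delta)^j$.
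\end{proof}

\begin{proof}[Proof of Corollary \ref{c:perturb}]
In the definition of $G_A$, keep also the terms $\mathcal V_v$ with $N(v)\subset[A]$. The factorization \eqref{e:factor} and Lemmas \ref{l:share} and \ref{l:positive} are unchanged. So it is enough to extend Lemma \ref{l:polymer}, with other constants. Again we take $\Lambda=[\Gamma]$ and $m=|\Gamma|$. From $\eta\leq e^{-5\theta}$ and \eqref{e:param}, we get $\eta nT\leq\epsilon m$.

Expand in a Dyson series with respect to $\sum_v\mathcal V_v$. A term of order $j$ is $\eta^j$ times an admissible evolution interrupted by $j$ {\it insertions}. These are maps of norm $\|\cdot\|_\cb\leq1$, each acting on some $N(v)$. After summing over positions and integrating over times, the terms of order $j$ have total weight at most $(\epsilon m)^j/j!$.

Fix the insertions, and let $Y$ be the set of blocks that meet one of their sets $N(v)$. Then $|Y^{++}|\leq10^dj$. This term appears in $G_A$ if and only if $Y\subset A$. So its contribution to $W_\Gamma$ is given by \eqref{e:triple}, with the insertions placed in $K'$ and $K''$, and with the sum taken over $S\cup U''\cup U'\cup Y=\Gamma$. There are at most $8^m$ such triples.

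Insertions, and their adjoints and transposes, are contractions for every $\|\cdot\|_p$. So Lemma \ref{l:smooth} remains true, and each triple contributes at most $2^{4m}$. Lemma \ref{l:LR} remains true if the insertions avoid the sets $\tilde X_i$, because they then commute with all the $D_i$. Lemma \ref{l:mix} remains true if they avoid $[V^{++}]$, because in addition they do not increase $\|O\|_2$.

Let $j_0=\alpha m/(2\cdot10^d)$. The terms of order $j>j_0$ have total weight at most $e^m\epsilon^{j_0}$. If $j\leq j_0$, the largest of the sets \eqref{e:three} has at least $\alpha m/2$ elements outside $Y^{++}$, and we choose $V$ among them. In the third case we still have $V\subset U'$, since $V$ avoids $Y$. The three cases in the proof of Lemma \ref{l:polymer} then bound each triple by $2^{8m}\epsilon^{\beta m/2}$. Altogether,
$$\|W_\Gamma\|_\Ch\leq(8e)^m\big(2^{4m}\epsilon^{j_0}+2^{8m}\epsilon^{\beta m/2}\big)\leq(C_2\,\epsilon^{\beta'})^m,$$
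where $C_2$ and $\beta'>0$ depend only on $d$. Theorem \ref{t:CFTP} and Theorem \ref{t:life}(i) follow as before. For the last assertion, apply the fidelity bound at time $T_*$, and regard any later evolution as part of $\mathsf{Dec}$.
\end{proof}

\end{document}
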